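\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pol}{\mathbb{P}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\hil}{\mathrm{H}}
\newcommand{\lebe}{\mathrm{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Kn}{\mathrm{Kn}}
\newcommand{\ew}{\epsilon^{\mathrm{w}}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\DIV}{DIV}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\stf}{stf}
\DeclareMathOperator{\Stf}{Stf}
\DeclareMathOperator{\tr}{tr}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\sig}{\boldsymbol{\sigma}}
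\newcommand{\x}{\boldsymbol{x}}
\newcommand{\z}{\boldsymbol{z}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\boldsymbol{\mathcal{U}}}
\newcommand{\cV}{\boldsymbol{\mathcal{V}}}
\newcommand{\cP}{\boldsymbol{\mathcal{P}}}
\newcommand{\cQ}{\boldsymbol{\mathcal{Q}}}

\title{Well-Posedness of the Linear Regularized 13-Moment Equations\\
Using a Scalar Transport Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Lewintan, Theisen,
and Torrilhon that the steady linear R13 equations are well-posed on every
bounded Lipschitz domain. Heat flux, stress, and pressure are collected in
one quadratic polynomial of an auxiliary velocity. Under the momentum
constraint, the transport derivative of this polynomial involves only
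derivatives that the energy controls. Integration along segments and
Plancherel's theorem then bound all three fields in $\hil^1$ at once. The
inf--sup condition follows from a sine series on a cube, with a constant that
depends only on the diameter of the domain. No Korn inequality, Ne\v{c}as
estimate, ellipticity criterion, or elliptic regularity theorem is assumed.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the linear regularized 13-moment (R13)
equations~\cite{ST} for a rarefied gas in a bounded, connected Lipschitz domain
$\Omega\subset\R^3$ with boundary $\Gamma$. The unknowns are the pressure $p$,
the velocity $\bs u$, the temperature $\theta$, the heat flux $\bs s$, and the
symmetric, trace-free stress $\sig$. For a Knudsen number $\Kn>0$ and sources
$m$, $\bs b$, $r$, they satisfy
\begin{equation}\label{eq:R13}
\begin{gathered}
 \div\bs u=m,\qquad \nabla p+\Div\sig=\bs b,\qquad \div\bs u+\div\bs s=r,\\
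 \tfrac45\stf\D\bs s+2\stf\D\bs u+\DIV\bs m=-\tfrac1{\Kn}\sig,\\
 \tfrac52\nabla\theta+\Div\sig+\tfrac12\Div\bs R+\tfrac16\nabla\triangle
   =-\tfrac2{3\Kn}\bs s
\end{gathered}
\end{equation}
in $\Omega$, where $\bs m=-2\Kn\Stf\D\sig$, $\bs R=-\frac{24}5\Kn\stf\D\bs s$,
and $\triangle=-12\Kn\div\bs s$. On $\Gamma$ one imposes the Onsager conditions
listed in~\cite[Sec.~1]{LTT}. They contain an accommodation factor
$\tilde\chi>0$ and a velocity prescription parameter $\ew\ge0$, and they enter
here only through the weak form recalled in Section~\ref{sec:mixed}.

\subsection{Earlier work and the present contribution}

Lewintan, Theisen, and Torrilhon~\cite{LTT} wrote this problem as a saddle
point system and proved that it is well-posed. Their proof has two analytic
parts. For coercivity on the kernel of the constraint, they combine Korn's
second inequality for $\bs s$ with the tensor-valued inequality
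\begin{equation}\label{eq:LTTKorn}
 \norm{\sig}_{\hil^1}\le C\bigl(\norm{\Stf\D\sig}_{\lebe^2}
 +\norm{\sig}_{\lebe^2}\bigr).
\end{equation}
They obtain \eqref{eq:LTTKorn} from a case analysis of the complex symbol of
$\Stf\D$ and Ne\v{c}as' theorem on $\mathbb C$-elliptic
operators~\cite{Necas}. For the inf--sup condition, they invert the divergence
on symmetric, trace-free fields by means of Aronszajn's coercivity theorem and
$\hil^2$-regularity for an elliptic system. Building on this work, Hu, Li, and
Cai~\cite{HLC} constructed stable finite elements. Hu, Lin, Liu, and
Cai~\cite{HLLC} treated general molecular potentials and the time-dependent
problem for impermeable walls, with other function spaces and further
Korn-type inequalities.

We reprove the main theorem of~\cite{LTT} with the same domains, parameters,
spaces, and estimates (Theorem~\ref{thm:main}). The saddle point framework is
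retained, and both analytic parts are replaced. They become elementary once
the pressure is kept together with the stress. In particular,
\eqref{eq:LTTKorn} turns out to be unnecessary, and we neither use nor prove
it. Apart from basic Hilbert space theory, including the Lax--Milgram lemma,
we use only the identities of Plancherel and Parseval and three standard facts
about bounded Lipschitz domains: $C^\infty(\overline\Omega)$ is dense in
$\hil^1(\Omega)$, the trace map $\hil^1(\Omega)\to\lebe^2(\Gamma)$ is bounded,
and the embedding $\hil^1(\Omega)\subset\lebe^2(\Omega)$ is compact.

\subsection{The connection to free transport and Killing tensors}

For an auxiliary velocity $\z\in\R^3$, consider the scalar function
\begin{equation}\label{eq:f}
 f(\x,\z)\coloneqq \bs s(\x)\cdot\z+\z\cdot\sig(\x)\z+\tfrac25\,p(\x)\,|\z|^2 .
\end{equation}
If $\Div\sig+\nabla p=0$, the coefficients of the cubic polynomial
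$\z\cdot\nabla_{\x}f$ are given by $\sym\D\bs s$ and $\Stf\D\sig$. Hence the
energy controls the derivative of $f(\cdot,\z)$ in the direction $\z$. A
polynomial is determined by its values on any open set of velocities, so it is
enough to integrate along directions that point into $\Omega$.

The devices behind this argument are classical. In differential geometry, a
trace-free conformal Killing tensor whose divergence is a gradient becomes a
Killing tensor after a multiple of the metric is added; see,
e.g.,~\cite[Lem.~2]{CFS} and~\cite{GKL}. The term $\frac25p|\z|^2$ is this
correction. Reading the symmetrized derivative as a transport operator is
standard in tensor tomography~\cite{Sharafutdinov}, and the gain of regularity
by averaging in $\z$ recalls the averaging lemmas of kinetic
theory~\cite{GLPS}. Proofs of Korn-type inequalities by integral
representations go back to Smith~\cite{Smith} and
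Reshetnyak~\cite{Reshetnyak}, and the statement of our
Lemma~\ref{lem:transport} is a special case of the theory
in~\cite{Necas,Smith}. Estimating such representations by the Fourier transform
follows the treatment of Bogovski\u{\i}'s operator in~\cite{CM,Duran}. Our
contribution is to observe that the R13 momentum balance supplies exactly the
required gradient condition, and to turn this into a direct proof.

\subsection{Notation}

We write $\norm{\cdot}$ and $(\cdot,\cdot)$ for the norm and scalar product of
$\lebe^2(\Omega)$, add the subscript $\Gamma$ for those of $\lebe^2(\Gamma)$, and
set $\norm{h}_1^2\coloneqq\norm{h}^2+\norm{\D h}^2$. Tensors carry the
Frobenius norm, and repeated Latin indices are summed. We use
$(\D\bs s)_{ij}=\partial_js_i$, $(\D\sig)_{ijk}=\partial_k\sigma_{ij}$,
$(\Div\sig)_i=\partial_j\sigma_{ij}$, and
$(\DIV\bs m)_{ij}=\partial_km_{ijk}$. For a matrix $\bs X$, let
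$\sym\bs X=\frac12(\bs X+\bs X^\top)$ and
$\stf\bs X=\sym\bs X-\frac13(\tr\bs X)\bs 1$; the range of $\stf$ is
$\R^{3\times3}_{\stf}$. For a $3$-tensor $\bs T$, let $T_{(ijk)}$ be the mean
over all permutations of the indices, and
\begin{equation}\label{eq:Stf}
 (\Stf\bs T)_{ijk}=T_{(ijk)}-\tfrac15\bigl(T_{(ill)}\delta_{jk}
 +T_{(ljl)}\delta_{ik}+T_{(llk)}\delta_{ij}\bigr).
\end{equation}
Constants $C$ may change from line to line but do not depend on the fields.

\section{The mixed formulation}\label{sec:mixed}

We take the weak problem from~\cite[Sec.~2]{LTT}. Let $\tilde\hil^1(\Omega)$ be
$\hil^1(\Omega)$ if $\ew>0$, and its subspace of functions with mean zero if
$\ew=0$. The spaces
\[
 \V\coloneqq\hil^1(\Omega;\R^{3\times3}_{\stf})\times\hil^1(\Omega;\R^3)
 \times\tilde\hil^1(\Omega),\qquad
 \Q\coloneqq\lebe^2(\Omega;\R^3)\times\lebe^2(\Omega)
\]
carry their Hilbert product norms. The unknowns are $\cU=(\sig,\bs s,p)\in\V$
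and $\cP=(\bs u,\theta)\in\Q$, and the test functions are
$\cV=(\bs\psi,\bs r,q)\in\V$ and $\cQ=(\bs v,\kappa)\in\Q$. Sources and wall
data are represented by functionals $\cF\in\V'$ and $\cG\in\Q'$, which may be
arbitrary. The weak R13 equations are
\begin{equation}\label{eq:weak}
\left\{
\begin{aligned}
 \cA(\cU,\cV)+\cB(\cV,\cP)&=\cF(\cV)&&\forall\,\cV\in\V,\\
 \cB(\cU,\cQ)&=\cG(\cQ)&&\forall\,\cQ\in\Q,
\end{aligned}
\right.
\end{equation}
with
\begin{align}
 \cA(\cU,\cV)&=a(\bs s,\bs r)+c(\bs s,\bs\psi)-c(\bs r,\sig)
   +\bar d((\sig,p),(\bs\psi,q)),\label{eq:A}\\
 \cB(\cV,\cQ)&=-(\Div\bs\psi+\nabla q,\bs v)-(\div\bs r,\kappa).\label{eq:B}
\end{align}
Let $(\bs t_1,\bs t_2,\bs n)$ be a measurable orthonormal frame on $\Gamma$
with outer normal $\bs n$, and denote components in this frame by subscripts.
Then
\begin{align*}
 a(\bs s,\bs r)&=\tfrac{24}{25}\Kn\,(\sym\D\bs s,\sym\D\bs r)
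   +\tfrac{12}{25}\Kn\,(\div\bs s,\div\bs r)+\tfrac4{15\Kn}(\bs s,\bs r)\\
 &\quad+\tfrac1{2\tilde\chi}(s_n,r_n)_\Gamma
   +\tfrac{12}{25}\tilde\chi\sum_{i=1}^2(s_{t_i},r_{t_i})_\Gamma,\\
 c(\bs r,\sig)&=\tfrac25(\sig,\D\bs r)-\tfrac3{20}(\sigma_{nn},r_n)_\Gamma
   -\tfrac15\sum_{i=1}^2(\sigma_{nt_i},r_{t_i})_\Gamma,\\
 \bar d((\sig,p),(\bs\psi,q))&=\Kn\,(\Stf\D\sig,\Stf\D\bs\psi)
   +\tfrac1{2\Kn}(\sig,\bs\psi)
   +\tfrac98\tilde\chi(\sigma_{nn},\psi_{nn})_\Gamma\\
 &\quad+\tilde\chi\bigl(\sigma_{t_1t_1}+\tfrac12\sigma_{nn},
   \psi_{t_1t_1}+\tfrac12\psi_{nn}\bigr)_\Gamma
   +\tilde\chi(\sigma_{t_1t_2},\psi_{t_1t_2})_\Gamma\\
 &\quad+\tfrac1{\tilde\chi}\sum_{i=1}^2(\sigma_{nt_i},\psi_{nt_i})_\Gamma
   +\ew\tilde\chi\,(p+\sigma_{nn},q+\psi_{nn})_\Gamma .
\end{align*}

Each term in $\cA$ and $\cB$ is an $\lebe^2$-product of components of the
fields, of their first derivatives, or of their traces. Both forms are
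therefore continuous, by the Cauchy--Schwarz inequality and the trace theorem.
For $\cV=\cU$, the two $c$-terms cancel and all other terms are non-negative.
With $\mu\coloneqq\min\{\frac{24}{25}\Kn,\frac4{15\Kn}\}$, this gives
\begin{equation}\label{eq:energy}
 \cA(\cU,\cU)\ge\mu\bigl(\norm{\sym\D\bs s}^2+\norm{\Stf\D\sig}^2
 +\norm{\bs s}^2+\norm{\sig}^2\bigr)
 +\ew\tilde\chi\norm{p+\sigma_{nn}}_\Gamma^2 .
\end{equation}
Nothing else about $\cA$ will be used. By \eqref{eq:B}, the operator
$B:\V\to\Q'$, $B\cV\coloneqq\cB(\cV,\cdot)$, has the kernel
\begin{equation}\label{eq:kernel}
 \ker B=\{(\sig,\bs s,p)\in\V:\ \Div\sig+\nabla p=0,\ \div\bs s=0\}.
\end{equation}

\section{A transport estimate and a right inverse}\label{sec:tools}

\subsection{Polynomial-valued Korn inequality}

Let $\Pol_N$ be the space of real polynomials in $\z\in\R^d$ of degree at most
$N$, normed by the Euclidean norm of the coefficients. Thus
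$f\in\hil^1(\Omega;\Pol_N)$ means that
$f(\x,\z)=\sum_{|\alpha|\le N}f_\alpha(\x)\z^\alpha$ with
$f_\alpha\in\hil^1(\Omega)$. In this case
$\z\cdot\nabla_{\x}f\in\lebe^2(\Omega;\Pol_{N+1})$.

\begin{lemma}[Transport estimate]\label{lem:transport}
Let $\Omega\subset\R^d$ be a bounded Lipschitz domain and $N\in\mathbb N$. There
is a constant $C=C(\Omega,N)$ such that
\begin{equation}\label{eq:transport}
 \norm{f}_1\le C\bigl(\norm{f}+\norm{\z\cdot\nabla_{\x}f}\bigr)
 \qquad\forall\,f\in\hil^1(\Omega;\Pol_N).
\end{equation}
\end{lemma}

\begin{proof}
By density, we may assume that all $f_\alpha$ lie in
$C^\infty(\overline\Omega)$. Put
$g\coloneqq\z\cdot\nabla_{\x}f=\sum_{|\beta|\le N+1}g_\beta\z^\beta$.

\emph{Step 1: Inward directions.}
Every point of $\overline\Omega$ has an open neighborhood $O$ and a non-empty
open set $K\subset\R^d$ such that
\begin{equation}\label{eq:cone}
 \x+t\z\in\Omega\qquad\text{for all }\x\in O\cap\Omega,\ \z\in K,\ t\in[0,1].
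\end{equation}
At an interior point, two small balls will do. At a boundary point, choose
orthonormal coordinates centered there in which $\Omega$ coincides with
$\{x_d>\gamma(\x')\}$ inside $\{|\x|<2\rho\}$, where $\gamma$ has Lipschitz
constant $\ell$. Then take $O=\{|\x|<\rho\}$ and
$K=\{|\z|<\rho,\ z_d>\ell|\z'|\}$. Finitely many sets $O$ cover
$\overline\Omega$. It therefore suffices to bound each
$\norm{f_\alpha}_{\hil^1(O\cap\Omega)}$ for one fixed pair $(O,K)$.

\emph{Step 2: Integration along segments.}
Fix $0\le\eta\in C_c^\infty(K)$ with $\eta\ne0$. Then $\int\eta PP'\dd\z$
defines a scalar product of $P,P'\in\Pol_N$. Take the basis dual to the
monomials and multiply it by $\eta$. This gives
$\eta_\alpha\in C_c^\infty(K)$ with
$\int\eta_\alpha(\z)\z^\beta\dd\z=\delta_{\alpha\beta}$ for
$|\alpha|,|\beta|\le N$. For $\x\in O\cap\Omega$ and $\z\in K$, the fundamental
theorem of calculus and \eqref{eq:cone} yield
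\[
 f(\x,\z)=f(\x+\z,\z)-\int_0^1g(\x+t\z,\z)\dd t .
\]
Integrating against $\eta_\alpha$, we obtain for $\x\in O\cap\Omega$
\begin{equation}\label{eq:rep}
 f_\alpha(\x)=\int\eta_\alpha(\z)f(\x+\z,\z)\dd\z
 -\int_0^1\!\!\int\eta_\alpha(\z)g(\x+t\z,\z)\dd\z\dd t .
\end{equation}

\emph{Step 3: Plancherel's theorem.}
Extend each $f_\beta$ and each $g_\beta$ by zero outside $\Omega$; these
extensions will not be differentiated. The right-hand side of \eqref{eq:rep}
then defines a bounded, compactly supported function $F_\alpha$ on $\R^d$ that
equals $f_\alpha$ on $O\cap\Omega$. By Fubini's theorem, its Fourier transform
is
\[
 \widehat{F_\alpha}(\bxi)=\sum_{|\beta|\le N}M_{\alpha\beta}(\bxi)\,
 \widehat{f_\beta}(\bxi)
 -\sum_{|\beta|\le N+1}\Bigl(\int_0^1M_{\alpha\beta}(t\bxi)\dd t\Bigr)
 \widehat{g_\beta}(\bxi),
\]
where $M_{\alpha\beta}(\bxi)\coloneqq
\int\eta_\alpha(\z)\z^\beta e^{\mathrm i\z\cdot\bxi}\dd\z$. Since
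$\eta_\alpha\z^\beta$ is a test function, we have
$|M_{\alpha\beta}(\bxi)|\le C(1+|\bxi|)^{-2}$. Moreover,
\[
 \int_0^1\frac{\dd t}{(1+t|\bxi|)^2}=\frac1{1+|\bxi|}.
\]
Hence $(1+|\bxi|)|\widehat{F_\alpha}|\le
C\bigl(\sum_\beta|\widehat{f_\beta}|+\sum_\beta|\widehat{g_\beta}|\bigr)$, and
Plancherel's theorem gives
\[
 \norm{f_\alpha}_{\hil^1(O\cap\Omega)}\le\norm{F_\alpha}_{\hil^1(\R^d)}
 \le C\bigl(\norm f+\norm g\bigr).\qedhere
\]
\end{proof}

We return to $d=3$ and apply the lemma to the polynomial \eqref{eq:f}.

\begin{lemma}[Korn inequality with pressure]\label{lem:Korn}
There is a constant $C=C(\Omega)$ such that every $\cU=(\sig,\bs s,p)\in\V$
with $\Div\sig+\nabla p=0$ satisfies
\begin{equation}\label{eq:Korn}
 \norm{\cU}_\V\le C\bigl(\norm{\sym\D\bs s}+\norm{\Stf\D\sig}
 +\norm{\bs s}+\norm{\sig}+\norm p\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\bs T=\D\sig$. As $\sig$ is symmetric and trace-free,
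\[
 T_{(ill)}=\tfrac13(2\partial_l\sigma_{il}+\partial_i\sigma_{ll})
 =\tfrac23(\Div\sig)_i=-\tfrac23\partial_ip .
\]
Contracting \eqref{eq:Stf} with $z_iz_jz_k$ therefore gives
\[
 (\Stf\D\sig)_{ijk}z_iz_jz_k
 =T_{ijk}z_iz_jz_k-\tfrac35|\z|^2T_{(ill)}z_i
 =\z\cdot\nabla_{\x}\bigl(\z\cdot\sig\z+\tfrac25p|\z|^2\bigr).
\]
So the function $f\in\hil^1(\Omega;\Pol_2)$ from \eqref{eq:f} satisfies
\begin{equation}\label{eq:key}
 \z\cdot\nabla_{\x}f=(\sym\D\bs s)_{ij}z_iz_j+(\Stf\D\sig)_{ijk}z_iz_jz_k .
\end{equation}
The polynomial $f(\x,\cdot)$ determines $\bs s$ and the symmetric matrix
$\sig+\frac25p\bs 1$, whose trace is $\frac65p$ and whose trace-free part is
$\sig$. Thus $(\sig,\bs s,p)\mapsto f$ is, pointwise, a fixed injective linear
map between finite-dimensional spaces. It follows that
$\norm{\cU}_\V\le C\norm f_1$ and
$\norm f\le C(\norm{\bs s}+\norm\sig+\norm p)$. Now \eqref{eq:transport} and
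\eqref{eq:key} prove the claim.
\end{proof}

\begin{remark}
In dimension $d$, the factor $\frac15$ in \eqref{eq:Stf} becomes
$\frac1{d+2}$, and the same proof works with $\frac2{d+2}$ in place of
$\frac25$. This includes $d=2$, where \eqref{eq:LTTKorn} is
false~\cite[Sec.~3]{LTT}. The momentum constraint thus removes the obstruction
that the complex symbol calculation has to rule out.
\end{remark}

\subsection{Right inverse of the constraint operator}

The space $\V$ prescribes no boundary values, so we may solve the constraint
equations on a cube and restrict the result to $\Omega$. The ansatz
$\stf\D\bs w$ for the stress is that of~\cite[Sec.~3.2]{LTT}. Adding a suitable
pressure reduces the resulting system to the scalar Poisson equation, as in the
usual inversion of the divergence by a gradient field. Put
\[
 L\coloneqq\operatorname{diam}\Omega,\qquad
 \Lambda\coloneqq1+\frac{L^2}{3\pi^2}.
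\]

\begin{lemma}\label{lem:inverse}
For every $\cQ=(\bs v,\kappa)\in\Q$ there is $\cV=(\bs\psi,\bs r,q)\in\V$ with
\[
 -\Div\bs\psi-\nabla q=\bs v,\qquad-\div\bs r=\kappa,\qquad
 \norm{\cV}_\V^2\le4\Lambda\norm{\cQ}_\Q^2 .
\]
\end{lemma}

\begin{proof}
After a translation, $\Omega\subset W\coloneqq(0,L)^3$. Extend
$h\in\lebe^2(\Omega)$ by zero and expand it as $h=\sum_{\bs k}h_{\bs k}e_{\bs k}$
in the orthonormal basis
$e_{\bs k}=(2/L)^{3/2}\prod_{j=1}^3\sin(\pi k_jx_j/L)$ of $\lebe^2(W)$, where
$\bs k\in\{1,2,\dots\}^3$. We have $-\Delta e_{\bs k}=\lambda_{\bs k}e_{\bs k}$
with $\lambda_{\bs k}=\pi^2|\bs k|^2/L^2\ge3\pi^2/L^2$. By Parseval's identity
for sine and cosine series,
$\varphi_h\coloneqq\sum_{\bs k}\lambda_{\bs k}^{-1}h_{\bs k}e_{\bs k}$
converges in $\hil^2(W)$, and
\begin{equation}\label{eq:poisson}
 -\Delta\varphi_h=h,\qquad
 \norm{\nabla\varphi_h}_{\hil^1(W)}^2
 =\sum_{\bs k}(\lambda_{\bs k}^{-1}+1)h_{\bs k}^2\le\Lambda\norm h^2 .
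\end{equation}
Let $\bs w\coloneqq(\varphi_{v_1},\varphi_{v_2},\varphi_{v_3})$ and define on
$\Omega$
\[
 \bs\psi\coloneqq2\stf\D\bs w,\qquad q\coloneqq-\tfrac13\div\bs w,\qquad
 \bs r\coloneqq\nabla\varphi_\kappa .
\]
Then $-\div\bs r=\kappa$ and
$\Div\bs\psi=\Delta\bs w+\frac13\nabla\div\bs w=-\bs v-\nabla q$. Every matrix
satisfies $|\stf\bs X|^2+\frac13(\tr\bs X)^2\le|\bs X|^2$. Applying this to
$\D\bs w$ and to its first derivatives, and using \eqref{eq:poisson}, we find
\[
 \norm{\bs\psi}_1^2+\norm q_1^2\le4\norm{\D\bs w}_1^2\le4\Lambda\norm{\bs v}^2,
 \qquad\norm{\bs r}_1^2\le\Lambda\norm\kappa^2 .
\]
Finally, subtract from $q$ its mean over $\Omega$. This leaves $\nabla q$
unchanged, does not increase $\norm q_1$, and ensures that
$q\in\tilde\hil^1(\Omega)$.
\end{proof}

\section{Existence and uniqueness of weak solutions}\label{sec:existence}

As in~\cite{LTT}, we verify the two conditions of Brezzi's
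theory~\cite{Brezzi} and then deduce the theorem.

\subsection{Coercivity on the kernel}

It remains to remove $\norm p$ from the right-hand side of \eqref{eq:Korn}. The
usual compactness argument of Peetre--Tartar type does this for all $\ew\ge0$.

\begin{lemma}[Coercivity]\label{lem:coercive}
There is $\alpha_0>0$ such that $\cA(\cU,\cU)\ge\alpha_0\norm{\cU}_\V^2$ for all
$\cU\in\ker B$.
\end{lemma}

\begin{proof}
By \eqref{eq:energy}, \eqref{eq:kernel}, and Lemma~\ref{lem:Korn},
\begin{equation}\label{eq:garding}
 \norm{\cU}_\V^2\le C\bigl(\cA(\cU,\cU)+\norm p^2\bigr)
 \qquad\forall\,\cU\in\ker B .
\end{equation}
If the lemma fails, there are $\cU_j=(\sig_j,\bs s_j,p_j)\in\ker B$ with
$\norm{\cU_j}_\V=1$ and $\cA(\cU_j,\cU_j)\to0$. Along a subsequence, $\cU_j$
converges weakly to some $\cU=(\sig,\bs s,p)\in\ker B$, and $p_j\to p$ in
$\lebe^2(\Omega)$ by the compact embedding. A continuous, non-negative
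quadratic form is convex and hence weakly lower semicontinuous, so
$\cA(\cU,\cU)=0$.

Now \eqref{eq:energy} gives $\sig=0$ and $\ew\norm p_\Gamma^2=0$. Since
$\nabla p=-\Div\sig=0$ and $\Omega$ is connected, $p$ is constant. Its trace
vanishes if $\ew>0$, and its mean vanishes if $\ew=0$. In both cases $p=0$.
Then \eqref{eq:garding} yields $\norm{\cU_j}_\V\to0$, a contradiction.
\end{proof}

\subsection{Sup-condition}

\begin{lemma}[Sup-condition]\label{lem:sup}
With $k_0\coloneqq1/(2\sqrt\Lambda)$, we have
\[
 \sup_{0\ne\cV\in\V}\frac{\cB(\cV,\cQ)}{\norm{\cV}_\V}\ge k_0\norm{\cQ}_\Q
 \qquad\forall\,\cQ\in\Q .
\]
\end{lemma}

\begin{proof}
The element $\cV$ from Lemma~\ref{lem:inverse} satisfies
$\cB(\cV,\cQ)=\norm{\cQ}_\Q^2$ and $k_0\norm{\cV}_\V\le\norm{\cQ}_\Q$.
\end{proof}

\subsection{Proof of the main result}

\begin{theorem}[Well-posedness, {\cite[Sec.~4.3]{LTT}}]\label{thm:main}
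Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, $\Kn>0$, $\tilde\chi>0$,
and $\ew\ge0$. Then \eqref{eq:weak} has exactly one solution
$(\cU,\cP)\in\V\times\Q$ for each $(\cF,\cG)\in\V'\times\Q'$, and
\begin{align}
 \norm{\cU}_\V&\le\frac1{\alpha_0}\norm{\cF}_{\V'}
  +\Bigl(\frac{\norm{\cA}}{\alpha_0}+1\Bigr)\frac1{k_0}\norm{\cG}_{\Q'},
  \label{eq:estU}\\
 \norm{\cP}_\Q&\le\frac1{k_0}\Bigl(1+\frac{\norm{\cA}}{\alpha_0}\Bigr)
  \norm{\cF}_{\V'}
  +\frac{\norm{\cA}}{k_0^2}\Bigl(1+\frac{\norm{\cA}}{\alpha_0}\Bigr)
  \norm{\cG}_{\Q'}.\label{eq:estP}
\end{align}
Here $\norm{\cA}$ is the norm of the bilinear form $\cA$, and $\alpha_0,k_0>0$
are any constants for which the inequalities of Lemmas~\ref{lem:coercive}
and~\ref{lem:sup} hold.
\end{theorem}

\begin{proof}
What remains is the standard argument of~\cite{Brezzi}, which we include for
completeness. Identify $\V$ and $\Q$ with their duals, and let $A:\V\to\V$ be
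the operator with $(A\cU,\cV)_\V=\cA(\cU,\cV)$. Then \eqref{eq:weak} reads
$A\cU+B^\top\cP=\cF$, $B\cU=\cG$. Lemma~\ref{lem:sup} says that
$\norm{B^\top\cQ}_\V\ge k_0\norm{\cQ}_\Q$. Hence $B^\top$ is injective, its
range is closed and equals $(\ker B)^\perp$, and $BB^\top$ is invertible by the
Lax--Milgram lemma.

Put $\cQ_1\coloneqq(BB^\top)^{-1}\cG$ and $\cU_1\coloneqq B^\top\cQ_1$. Then
$B\cU_1=\cG$ and
$\norm{\cU_1}_\V^2=\cG(\cQ_1)\le k_0^{-1}\norm{\cG}_{\Q'}\norm{\cU_1}_\V$, so
$\norm{\cU_1}_\V\le k_0^{-1}\norm{\cG}_{\Q'}$. By Lemma~\ref{lem:coercive} and
the Lax--Milgram lemma on $\ker B$, there is $\cU_0\in\ker B$ with
\[
 \cF-A(\cU_0+\cU_1)\in(\ker B)^\perp,\qquad
 \alpha_0\norm{\cU_0}_\V\le\norm{\cF}_{\V'}+\norm{\cA}\norm{\cU_1}_\V .
\]
Thus $\cU\coloneqq\cU_0+\cU_1$ satisfies $B\cU=\cG$ and \eqref{eq:estU}, and
$\cF-A\cU=B^\top\cP$ for some $\cP\in\Q$. The bound
$k_0\norm{\cP}_\Q\le\norm{\cF}_{\V'}+\norm{\cA}\norm{\cU}_\V$ gives
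\eqref{eq:estP}.

For uniqueness, let $\cF=0$ and $\cG=0$. Then $\cU\in\ker B$ and
$\cA(\cU,\cU)=0$, so $\cU=0$. Consequently $B^\top\cP=0$, and $\cP=0$.
\end{proof}

\section{Conclusion and outlook}

The well-posedness of the weak R13 equations follows from the identity
\eqref{eq:key}, one transport estimate, and the Poisson equation on a cube. The
proof uses $\cA$ only through its continuity and the lower bound
\eqref{eq:energy}, so it applies unchanged to other coefficients and wall
models with these two properties. It also gives the explicit inf--sup constant
$k_0=\frac12\bigl(1+(\operatorname{diam}\Omega)^2/(3\pi^2)\bigr)^{-1/2}$. As
in~\cite{LTT}, the constant $\alpha_0$ is not explicit.

The inequality \eqref{eq:LTTKorn} remains of interest for discretizations in
which the momentum constraint holds only against discrete test functions. Since
Lemma~\ref{lem:transport} is valid for polynomials of every degree, it is
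natural to ask whether larger moment systems admit an analogue of
\eqref{eq:key}. We leave this question open.

\end{document}
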